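\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\rest}{{\restriction}}
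\newcommand{\ga}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\langle}
\newcommand{\RR}{\rangle}

\title{Super Black Boxes at Every Cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah's Super Black Box predicts, at stationarily many $\delta<\lambda$ of
cofinality $\kappa$, which of $\theta$ colors an unknown function receives on a
ladder at $\delta$. For $\lambda=\cf(2^\mu)$ and arbitrary colorings, it was known
for $\kappa$ above a bound depending on $\mu$. We prove it for every regular
$\kappa$, including $\aleph_0$ and $\aleph_1$, and for all colorings, whenever
$\mu\ge\beth_\omega(\kappa+\theta)$ and $2^\mu$ is regular. Singular $2^\mu$ is
covered too, under a weak pcf condition. A single such $\mu$ gives the black box
for $\theta$-valued functions at every sufficiently large regular cardinal.

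With no additional hypothesis we prove, for $\lambda>\beth_\omega(\kappa)$, Shelah's
conjecture that $\lambda=\lambda^{<\lambda}$ implies $(D\ell)$ on the points of
cofinality $\kappa$. The main tool is a local form of the revised GCH which has
no exceptional cofinalities.
\end{abstract}

\maketitle

\centerline{\textbf{Annotated Content}}
\medskip

\noindent\textbf{\S0. Introduction}\hfill p.~\pageref{S0}

\smallskip\noindent\textbf{\S1. The Framework}\hfill p.~\pageref{S1}
\begin{quotation}(Notation, and the results we quote.)\end{quotation}

\noindent\textbf{\S2. Threads}\hfill p.~\pageref{S2}
\begin{quotation}(Closed sequences, inside any club, in which each point determines
its predecessors.)\end{quotation}

\noindent\textbf{\S3. A Local Revised GCH}\hfill p.~\pageref{S3}
\begin{quotation}(The revised GCH at one large cofinality is passed down to all
smaller ones. We deduce $(D\ell)$.)\end{quotation}

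\noindent\textbf{\S4. The Black Box Property}\hfill p.~\pageref{S4}
\begin{quotation}(Arbitrary colorings, and even partial ones, at
$\cf(2^\mu)$.)\end{quotation}

\noindent\textbf{\S5. Larger Cardinals}\hfill p.~\pageref{S5}
\begin{quotation}(Stepping up, an application, and what is left
open.)\end{quotation}

\setcounter{section}{-1}
\section{Introduction}\label{S0}

This paper takes up the problem of \cite{Sh:775} and \cite{Sh:1268}: to obtain a
diamond-like principle on ladders of a \emph{prescribed} length without assuming
instances of GCH. Throughout, $\Lambda$ is an uncountable strong limit cardinal.
Given $\kappa$ and $\theta$, the natural choice is
$\Lambda=\beth_\omega(\kappa+\theta)$.

\begin{definition}\label{y1}
Let $\kappa<\lambda$ be regular and
$S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$.

\noindent 1) A \emph{$(\lambda,\kappa)$-ladder system} is a sequence
$\bar C=\LL C_\delta:\delta\in S\RR$, where $S\subseteq S^\lambda_\kappa$ is
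stationary and $C_\delta$ is a cofinal subset of $\delta$ of order type $\kappa$.
It is \emph{closed} when each $C_\delta$ is a club of $\delta$.

\noindent 2) $\BB(\bar C,\partial,\theta)$ says that for any functions
$F_\delta:{}^{C_\delta}\partial\to\theta$ $(\delta\in S)$ there is
$\bar c\in{}^S\theta$ such that, for every $\eta:\lambda\to\partial$, the set
$\{\delta\in S:F_\delta(\eta\rest C_\delta)=c_\delta\}$ is stationary.

\noindent 3) $(D\ell)_S$ says that there are $\cP_\delta\subseteq\cP(\delta)$
$(\delta\in S)$, each of size $<\lambda$, such that for every
$A\subseteq\lambda$ the set $\{\delta\in S:A\cap\delta\in\cP_\delta\}$ is
stationary.
\end{definition}

The triple $(\lambda,\kappa,\theta)$ has a Super Black Box, in the sense of
\cite{Sh:1268}, when $\BB(\bar C,\theta,\theta)$ holds for some closed
$(\lambda,\kappa)$-ladder system. Increasing $\partial$ strengthens the principle.

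Shelah \cite{Sh:775} proved $\BB(\bar C,2^\mu,\theta)$ at $\lambda=\cf(2^\mu)$
provided that no tree with fewer than $2^\mu$ nodes has $2^\mu$ branches of length
$\kappa$. By the revised GCH \cite{Sh:460}, this holds for all large enough
$\kappa<\Lambda$ when $\mu\ge\Lambda$. But the bound depends on $\mu$, so no
particular $\kappa$ is covered. In \cite{Sh:1268} the values
$\kappa=\aleph_0,\aleph_1$ are singled out as the important ones, and are
approached by allowing only continuous colorings. We allow all colorings.

\begin{definition}\label{y2}
A cardinal $\Theta>\Lambda$ is \emph{tame} when it is regular, \underline{or}
there is $\nu_0\in[\Lambda,\Theta)$ such that $\pp_\sigma(\nu)<\Theta$ whenever
$\nu_0<\nu<\Theta$ and $\cf(\nu)\le\sigma<\Lambda$.
\end{definition}

\begin{theorem}\label{y3}
If $(A)$ then $(B)$, where:
\begin{enumerate}[$(A)$]
\item $\mu\ge\Lambda$, the cardinal $2^\mu$ is tame (for instance, regular), and
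$\lambda=\cf(2^\mu)$.
\item For every regular $\kappa<\Lambda$ there is a closed
$(\lambda,\kappa)$-ladder system $\bar C$ such that $\BB(\bar C,2^\mu,\theta)$
holds for all $\theta<\Lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{y4}
Assume \emph{\ref{y3}}$(A)$. Let $\kappa<\Lambda$ be regular and $\theta<\Lambda$.
\underline{Then} the following hold for $\lambda_*=\lambda$ and for every regular
$\lambda_*>\lambda^+$.
\begin{enumerate}[$(a)$]
\item There are a closed $(\lambda_*,\kappa)$-ladder system $\bar C$ and functions
$f_\delta:[C_\delta]^{<\omega}\to\theta$ such that every
$f:[\lambda_*]^{<\omega}\to\theta$ extends $f_\delta$ for stationarily many
$\delta$. In particular, $(\lambda_*,\kappa,\theta)$ has a Super Black Box.
\item There are a $(\lambda_*,\kappa)$-ladder system $\bar L$ and ordinals
$\eps_\delta<\theta$ such that for every $f:\lambda_*\to\theta$, for stationarily
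many $\delta$, the function $f\rest L_\delta$ is constant with value
$\eps_\delta$.
\end{enumerate}
\end{theorem}

Carvalho, Inamdar and Rinot \cite{CIR} ask for a ZFC example of a ladder system of
length $\omega$ whose space is not countably metacompact. They obtain one if
$2^{2^{2^\nu}}<\nu^{+\omega}$ for some infinite $\nu$, and also from a coherent
Souslin tree. Clause $(b)$ gives the following.

\begin{conclusion}\label{y5}
Suppose $2^\mu$ is regular, or just tame, for at least one $\mu\ge\Lambda$.
\underline{Then} every sufficiently large regular $\lambda_*$ carries a
$(\lambda_*,\aleph_0)$-ladder system whose space is not countably metacompact.
\end{conclusion}

The next theorem needs no tameness assumption.

\begin{theorem}\label{y6}
Let $\kappa<\Lambda<\lambda$, with $\kappa$ and $\lambda$ regular.

\noindent $1)$ There is $\LL\cP_\delta:\delta\in S^\lambda_\kappa\RR$, where
$\cP_\delta$ consists of fewer than $\lambda$ cofinal subsets of $\delta$ of order
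type $\kappa$, such that every unbounded $A\subseteq\lambda$ includes a member of
$\cP_\delta$ for stationarily many $\delta$.

\noindent $2)$ If $\lambda=\lambda^{<\lambda}$ \underline{then}
$(D\ell)_{S^\lambda_\kappa}$ holds.
\end{theorem}

Part (2) proves the conjecture from the introduction of \cite{Sh:898} for all
$\lambda>\beth_\omega(\kappa)$. This includes $\kappa=\aleph_0,\aleph_1$ and every
weakly inaccessible $\lambda=\lambda^{<\lambda}>\beth_\omega$. For such $\lambda$,
the earlier results \cite{Sh:460}, \cite{Sh:829} allow exceptional cofinalities,
over which one has no control.

\begin{discussion}\label{y7}
1) We have not removed tameness from \ref{y3}, so \ref{y4} and \ref{y5} fall short
of outright ZFC existence theorems. For them to be vacuous, $2^\mu$ would have to
be singular for \emph{every} $\mu\ge\Lambda$. In addition, below each such $2^\mu$
there would have to be cofinally many $\nu$ with $\pp_\sigma(\nu)\ge2^\mu$ for some
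$\sigma<\Lambda$. The latter is a strong failure of the weak hypothesis of
\cite{Sh:400a}, in its version for $\pp_\sigma$. The weak hypothesis can fail
\cite{Gi}, but we know of no model with this global behavior.

\noindent 2) Theorem 0.4 of \cite{Sh:1268} asserts the continuous black box on any
stationary subset of $S^{\cf(2^\mu)}_\kappa$, with no condition on $2^\mu$. We use
nothing from that paper, and there is one step in it which we could not verify.
Lemma 2.5 there needs a single index $\eps$ at which $\kappa$ given functions are
matched simultaneously. The proof of Claim 1.12(a) matches the $i$-th function at
an index $\eps_i$ depending on $i$. For arbitrary colorings the stationary set
cannot be prescribed; see \ref{e3}.

\noindent 3) As in \cite{Sh:775}, the black box follows once each $\delta$ has a
list of fewer than $2^\mu$ candidates for $\eta\rest C_\delta$. At a given
cofinality $\kappa$ there may be too many sequences to list. So we work along a
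sequence of a larger length $\sigma$, at which the revised GCH applies. The point
(Lemma \ref{b2}) is that one partition of $\sigma$ serves all initial segments at
once, while the list for an initial segment depends on that segment alone.

\noindent 4) Several ingredients are adapted from earlier work. In \S2 we combine
Shelah's operation of dropping into a club \cite[Ch.~III]{Sh:g} with a finite
descent along ladders, as in Todorcevic's walks \cite{To}. For successors of
regular cardinals, partial squares go back to \cite[\S4]{Sh:351}. The descent
through characteristic functions in \S3 comes from Shelah's work on covering
numbers \cite{Sh:g}. The diagonalization in \S4 refines that of \cite{Sh:775}, as
presented in \cite[\S2]{CIR}.
\end{discussion}

\section{The framework}\label{S1}

\begin{convention}\label{x1}
1) ``For all large $\sigma$'' means: for all regular $\sigma$ in some end segment
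of $\Lambda$. Such $\sigma$ are taken to be uncountable.

\noindent 2) $\acc(A)=\{\alpha>0:\sup(A\cap\alpha)=\alpha\}$.

\noindent 3) For each relevant ordinal $\beta>0$ we fix an increasing
$e_\beta:\cf(\beta)\to\beta$ with cofinal range. For a successor ordinal,
$\cf(\beta)=1$ and $e_\beta(0)=\beta-1$.

\noindent 4) For regular $\sigma\le\nu$, let $\nu^{[\sigma]}$ be the least size of a
family $\cP\subseteq[\nu]^{\le\sigma}$ such that each member of
$[\nu]^{\le\sigma}$ is a union of fewer than $\sigma$ members of $\cP$.

\noindent 5) For $\cf(\nu)\le\sigma<\nu$, let $\pp_\sigma(\nu)$ be the supremum of
the cofinalities of the ultraproducts $\prod\ga/U$. Here $\ga$ is a set of at most
$\sigma$ regular cardinals below $\nu$, and no member of the ultrafilter $U$ is
bounded in $\nu$.

\noindent 6) Let $\tau$ be regular and uncountable, and fix a large enough $\chi$
and a well-ordering $<^*$ of $H(\chi)$. A model $N$ is \emph{$\tau$-presentable
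over $z$} when it is the union of an increasing continuous chain
$\LL N_i:i<\tau\RR$ of elementary submodels of $(H(\chi),\in,<^*)$ of size $\tau$,
with $N_i\in N_{i+1}$ and $(\tau+1)\cup\{z\}\subseteq N_0$. Such a model exists for
every $z\in H(\chi)$. We put $\Ch_N(\nu)=\sup(N\cap\nu)$.
\end{convention}

We quote three groups of results, all due to Shelah.

\begin{fact}[The revised GCH, \cite{Sh:460}]\label{x2}
If $\nu\ge\Lambda$ then $\nu^{[\sigma]}=\nu$ for all large $\sigma$.
\end{fact}

\begin{fact}\label{x3}
Let $\ga$ be a set of regular cardinals with $|\ga|<\min(\ga)$.
\begin{enumerate}[$(1)$]
\item $\max\pcf(\ga)$ exists. For any cardinal $\nu$, the subsets of $\ga$ whose
$\max\pcf$ is at most $\nu$ form an ideal $J_{\le\nu}[\ga]$, possibly improper.
Any $\nu$ members of $\prod\ga$ have a strict upper bound in $\prod\ga$ modulo
this ideal.
\item If $\tau$ is regular and uncountable and $|\ga|<\tau<\min(\ga)$, then
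\[
\big|\{\Ch_N\rest\ga: N\text{ is $\tau$-presentable over }\ga\}\big|
\le\max\pcf(\ga).
\]
\item If $\sigma<\nu_1<\nu_2\le\pp_\sigma(\nu_1)$ and both $\nu_1,\nu_2$ have
cofinality $\le\sigma$, then $\pp_\sigma(\nu_2)\le\pp_\sigma(\nu_1)$.
\end{enumerate}
\end{fact}

For (1) see \cite[\S3]{AM}, and for (3) see \cite[Ch.~II, 2.3]{Sh:g}. For (2) see
\cite[\S5]{AM}. There it is shown that $\Ch_N\rest\ga$ is the pointwise maximum of
finitely many terms of minimally obedient universal sequences for the members of
$\pcf(\ga)$. We take the $<^*$-least such sequences, which belong to $N$.

\begin{fact}\label{x4}
If $0<\theta<\Lambda\le\mu$, there is $d:\mu\times2^\mu\to\theta$ such that for
every $K\subseteq2^\mu$ with $|K|>\mu$, some $\eps<\mu$ satisfies
$d[\{\eps\}\times K]=\theta$.
\end{fact}

This comes from \cite[1.11]{Sh:775}. In the form stated, it is
\cite[Lemma 2.8]{CIR} applied to a regular $\theta'\in[\theta,\Lambda)$ with
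$\mu^{[\theta']}=\mu$, followed by a map from $\theta'$ onto $\theta$.

\section{Threads}\label{S2}

\begin{definition}\label{a1}
Let $\sigma<\lambda$ be regular, and let $\bar D=\LL D_\alpha:\alpha<\lambda\RR$
with $D_\alpha\subseteq\alpha$.

\noindent 1) A \emph{$\sigma$-thread} of $\bar D$ is an increasing continuous
sequence $\LL\gamma_j:j<\sigma\RR$ in $\lambda$ such that
$D_{\gamma_j}=\{\gamma_i:i<j\}$ for all $j<\sigma$. We omit $\sigma$ when it is
clear.

\noindent 2) $\bar D$ is a \emph{$(\lambda,\sigma)$-system} when
$\otp(D_\alpha)<\sigma$ for all $\alpha$, and every club of $\lambda$ contains a
$\sigma$-thread of $\bar D$.
\end{definition}

\begin{lemma}\label{a2}
If $\sigma,\lambda$ are regular and $\sigma^+<\lambda$, \underline{then} there is a
$(\lambda,\sigma)$-system.
\end{lemma}

\begin{proof}
It is enough to find $\bar D$ with a thread in every club. We may then replace each
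$D_\alpha$ of order type $\ge\sigma$ by $\varnothing$.

Let $\rho=\sigma^+$. For a club $E$ of $\lambda$ and $\xi<\lambda$, let
$\pi_E(\xi)=\max(E\cap(\xi+1))$. This is undefined if $\xi<\min(E)$. For $i<\rho$
define $\bar D^{E,i}$ by recursion. If $\beta$ is not a limit ordinal then
$D^{E,i}_\beta=\varnothing$. Otherwise
\[
D^{E,i}_\beta=\bigcup\big\{D^{E,i}_\alpha\cup\{\alpha\}:
\alpha=\pi_E(e_\beta(\zeta))\text{ for some }\zeta<\min(i,\cf(\beta))\big\}.
\]
Suppose that no $\bar D^{E,i}$ is as required. Choose clubs $E_i$ for $i<\rho$,
starting with $E_0=\lambda$ and taking intersections at limits, such that
\begin{enumerate}
\item[$(*)_1$] $E_{i+1}\subseteq\acc(E_i)$, and $E_{i+1}$ contains no thread of
$\bar D^{E_i,i}$.
\end{enumerate}
As $\rho<\lambda$, the set $E=\bigcap_{i<\rho}E_i$ is a club. Let
$\LL\gamma_j:j<\sigma\RR$ enumerate its first $\sigma$ elements. They are limit
ordinals.

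\begin{enumerate}
\item[$(*)_2$] If $j$ is a limit then $\cf(\gamma_j)<\sigma$. Otherwise
$\cf(\gamma_j)=\rho$.
\end{enumerate}
[Why? The first assertion holds by continuity. For the second, let $\beta=0$ if
$j=0$, and $\beta=\gamma_{j-1}+1$ otherwise. By $(*)_1$, the sequence
$\LL\min(E_i\setminus\beta):i<\rho\RR$ is strictly increasing. Its supremum is at
most $\gamma_j$ and lies in $E\setminus\beta$, so it equals $\gamma_j$.]

\begin{enumerate}
\item[$(*)_3$] For each $\xi<\lambda$ there is $s(\xi)<\rho$ such that
$\pi_{E_i}(\xi)=\pi_E(\xi)$ for all $i\in[s(\xi),\rho)$. Both sides may be
undefined.
\end{enumerate}
[Why? Regard ``undefined'' as the least value. Then $\pi_{E_i}(\xi)$ is
non-increasing in $i$, and is at least $\pi_E(\xi)$. So it is eventually constant,
and its eventual value, if defined, belongs to $E$.]

Since $\rho>\sigma$ is regular, by $(*)_2$ we can take a closure point
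$i\in[\sigma,\rho)$ such that for all $j<\sigma$:
\begin{enumerate}
\item[$\bullet_1$] $s(e_{\gamma_j}(\zeta))\le i$ for every
$\zeta<\min(i,\cf(\gamma_j))$;
\item[$\bullet_2$] $e_{\gamma_{j+1}}(\zeta)\ge\gamma_j$ for some $\zeta<i$.
\end{enumerate}
Consider the ordinals $\alpha$ used in the definition of $D^{E_i,i}_{\gamma_j}$.
By $\bullet_1$ they belong to $E\cap\gamma_j=\{\gamma_{j'}:j'<j\}$. They are cofinal
in this set, by $\bullet_2$ if $j$ is a successor, and because $\cf(\gamma_j)<i$ if
$j$ is a limit. Induction on $j$ now gives
$D^{E_i,i}_{\gamma_j}=\{\gamma_{j'}:j'<j\}$. So $\LL\gamma_j:j<\sigma\RR$ is a
thread of $\bar D^{E_i,i}$ inside $E_{i+1}$, contradicting $(*)_1$.
\end{proof}

\section{A local revised GCH}\label{S3}

In this section $\Theta$ is tame and $\lambda=\cf(\Theta)>\Lambda$. Tameness is
used only in the following claim.

\begin{claim}\label{b1}
For all large $\sigma$ there is a family $\cA$, closed under subsets, of sets of at
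most $\sigma$ regular cardinals from the interval $(\sigma^+,\Theta)$, such that:
\begin{enumerate}[$(a)$]
\item Every set of at most $\sigma$ regular cardinals from $(\sigma^+,\Theta)$ is a
union of fewer than $\sigma$ members of $\cA$.
\item If $\mathcal B\subseteq\cA$, $|\mathcal B|<\Theta$ and $\bigcup\mathcal B$ is
bounded in $\Theta$, \underline{then}
$\sup\{\max\pcf(\ga):\ga\in\mathcal B\}<\Theta$.
\end{enumerate}
\end{claim}

\begin{proof}
For all large $\sigma$ we have
\begin{enumerate}
\item[$(*)_1$] every cardinal below $\Theta$ is at most some
$\nu\in[\Lambda,\Theta)$ with $\nu^{[\sigma]}=\nu$.
\end{enumerate}
[Why? If $\Theta$ is a successor, apply \ref{x2} to its predecessor. Otherwise, as
$\cf(\Theta)>\Lambda$, cofinally many $\nu<\Theta$ have the same threshold in
\ref{x2}.]

Fix such a $\sigma$. Below, $\ga$ ranges over the sets described in $(a)$.
\begin{enumerate}
\item[$(*)_2$] If $\Lambda\le\nu=\nu^{[\sigma]}$ and $\sup(\ga)\le\nu$, then $\ga$ is
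a union of fewer than $\sigma$ members of $J_{\le\nu}[\ga]$.
\end{enumerate}
[Why? Let $\cP$ witness $\nu^{[\sigma]}=\nu$, transferred to the set
$\ga\times\nu$. Let $\cP'$ consist of those members of $\cP$ which are restrictions
of functions in $\prod\ga$. By \ref{x3}(1) there is $g\in\prod\ga$ such that, for
each $p\in\cP'$, the set $\{b\in\dom(p):p(b)\ge g(b)\}$ is in $J_{\le\nu}[\ga]$.
The graph of $g$ is a union of fewer than $\sigma$ members $p$ of $\cP'$. Each of
these has its whole domain in $J_{\le\nu}[\ga]$.]

\smallskip\noindent\textbf{Case 1:} $\Theta$ is regular.

Let $\cA=\{\ga:\max\pcf(\ga)<\Theta\}$. Clause $(a)$ follows from $(*)_1$ and
$(*)_2$, and clause $(b)$ from regularity.

\smallskip\noindent\textbf{Case 2:} $\Theta$ is singular.

Take $\nu_0$ as in \ref{y2}. By $(*)_1$ we may increase it so that
$\nu_0^{[\sigma]}=\nu_0$. Put $\ga$ in $\cA$ when $\max\pcf(\ga)\le\nu_0$ or
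$\ga\subseteq(\nu_0,\Theta)$. Clause $(a)$ follows by applying $(*)_2$ to
$\ga\cap(\nu_0+1)$.

For $(b)$, fix $\nu\in(\nu_0,\Theta)$. It suffices to bound $\max\pcf(\ga)$ below
$\Theta$, uniformly for $\ga\subseteq(\nu_0,\nu]$. Each member of $\pcf(\ga)$ is
either in $\ga$, or at most $\pp_\sigma(\nu')$ for some $\nu'\in(\nu_0,\nu]$ of
cofinality $\le\sigma$, namely the limit of the ultrafilter. If all these values
$\pp_\sigma(\nu')$ are at most $\nu$, then $\nu$ is a bound. Otherwise let $\nu_1$
be the least such $\nu'$ with $\pp_\sigma(\nu')>\nu$. By \ref{x3}(3),
$\pp_\sigma(\nu_1)$ is a bound, and it is less than $\Theta$ by tameness.
\end{proof}

\begin{lemma}\label{b2}
For all large $\sigma$, we can assign to each partial function $h$ from $\sigma$ to
$\Theta$ a set $\cF(h)$ of such partial functions, so that:
\begin{enumerate}[$(a)$]
\item $|\cF(h)|<\Theta$.
\item If $x,h\in{}^\sigma\Theta$ and $x\le h$ pointwise, \underline{then} $\sigma$
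can be partitioned into fewer than $\sigma$ sets $B$, each satisfying
\[
x\rest(B\cap j)\in\cF(h\rest j)\quad\text{for \emph{every} }j<\sigma .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA$ be as in \ref{b1} and $\tau=\sigma^+$. For a partial function $g$ from
$\sigma$ to $\Theta$, put $\ga_g=\{\cf(g(i)):i\in\dom(g)\}$. We say that $g'$ is
obtained from $g$ \emph{in one step} when one of the following holds.
\begin{enumerate}
\item[$\bullet_1$] $g'$ is a restriction of $g$.
\item[$\bullet_2$] $\dom(g')=\dom(g)$, and for each $i\in\dom(g)$ we have $g(i)>0$
and $g'(i)=e_{g(i)}(\zeta_i)$ for some $\zeta_i<\min(\tau,\cf(g(i)))$.
\item[$\bullet_3$] $\dom(g')=\dom(g)$ and $\ga_g\in\cA$, and for some $N$ which is
$\tau$-presentable over $\ga_g$,
\[
g'(i)=e_{g(i)}\big(\Ch_N(\cf(g(i)))\big)\quad\text{for all }i\in\dom(g).
\]
\end{enumerate}
In $\bullet_3$ we have $\cf(g(i))>\tau=|N|$, so the expression is defined. Let
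$\cF_n(h)$ be the set of functions obtained from $h$ in $n$ steps, and let
$\cF(h)=\bigcup_{n<\omega}\cF_n(h)$.

\smallskip\noindent\textbf{Clause $(a)$.}
Steps never increase values, and $\sup\ran(h)<\Theta$. From a given $g$, the first
two kinds of step produce at most $2^\sigma<\Theta$ functions. The third produces
at most $\max\pcf(\ga_g)$ functions, by \ref{x3}(2). So \ref{b1}$(b)$ shows, by
induction on $n$, that $|\cF_n(h)|<\Theta$. Finally, $\cf(\Theta)>\aleph_0$.

\smallskip\noindent\textbf{Clause $(b)$.}
Call $g$ \emph{good} when $\dom(g)\subseteq\sigma$, $x\le g$ on $\dom(g)$, and
$g\rest j\in\cF(h\rest j)$ for all $j<\sigma$. Then $h$ is good, and restrictions
of good functions are good. We claim:
\begin{enumerate}
\item[$(*)$] If $g$ is good, then $\dom(g)$ splits into the set where $g=x$ and
fewer than $\sigma$ further sets. Each further set $B$ is the domain of a good
$g'$ with $g'<g$ everywhere on $B$.
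\end{enumerate}

First let $B=\{i\in\dom(g):g(i)>x(i),\ \cf(g(i))\le\tau\}$. For $i\in B$ choose
$\zeta_i$ with $e_{g(i)}(\zeta_i)\ge x(i)$, and let $g'(i)=e_{g(i)}(\zeta_i)$. For
each $j$, the function $g'\rest j$ comes from $g\rest(B\cap j)$ by $\bullet_2$. So
$g'$ is good.

There remain the $i$ with $g(i)>x(i)$ and $\cf(g(i))>\tau$. By \ref{b1}$(a)$, they
can be partitioned into fewer than $\sigma$ sets $B$ with $\ga_{g\rest B}\in\cA$.
For such a $B$, choose \emph{one} model $N$ which is $\tau$-presentable over
$(x,g,B,\LL e_\beta:0<\beta<\Theta\RR)$, and put
\[
g'(i)=e_{g(i)}\big(\Ch_N(\cf(g(i)))\big)<g(i)\qquad(i\in B).
\]
As $i\in N$, the least $\zeta$ with $e_{g(i)}(\zeta)\ge x(i)$ belongs to $N$. Hence
$g'(i)\ge x(i)$.

Now fix $j<\sigma$. The set $\ga_{g\rest(B\cap j)}$ is in $\cA$, since $\cA$ is
closed under subsets. It is also in the first model of the chain for $N$, since $j$
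is. So $g'\rest j$ comes from $g\rest(B\cap j)\in\cF(h\rest j)$ by $\bullet_3$.
Thus $g'$ is good, which proves $(*)$.

Apply $(*)$ to $h$, then to each resulting $g'$, and continue for $\omega$ rounds.
Since $\sigma$ is regular and uncountable, fewer than $\sigma$ sets appear in all.
Every $i<\sigma$ falls at some round into a set on which the current good function
equals $x$. Otherwise the values at $i$ would form an infinite decreasing sequence
of ordinals. These sets form the required partition.
\end{proof}

\begin{theorem}\label{b3}
For all large $\sigma$ and every $(\lambda,\sigma)$-system $\bar D$, there is
$\LL\cF_\alpha:\alpha<\lambda\RR$ such that:
\begin{enumerate}[$(a)$]
\item $\cF_\alpha$ is a set of fewer than $\Theta$ partial functions from
$D_\alpha$ to $\Theta$.
\item For every $x:\lambda\to\Theta$ and club $E\subseteq\lambda$, there are a
thread $\LL\gamma_j:j<\sigma\RR$ in $E$ and an unbounded $B\subseteq\sigma$ such
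that
\[
x\rest\{\gamma_i:i\in B\cap j\}\in\cF_{\gamma_j}
\quad\text{for every limit }j<\sigma .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\LL\Theta_\alpha:\alpha<\lambda\RR$ be an increasing sequence of ordinals
cofinal in $\Theta$. Suppose $D_\alpha$ has limit order type $j$, with increasing
enumeration $\LL\beta_i:i<j\RR$. Define $h_\alpha:j\to\Theta$ by
$h_\alpha(i)=\Theta_{\beta_{i+1}}$. Let $\cF_\alpha$ consist of the functions
$\beta_i\mapsto g(i)$, for $g\in\cF(h_\alpha)$. For other $\alpha$, let
$\cF_\alpha=\varnothing$.

Given $x$ and $E$, shrink $E$ so that $x[\alpha]\subseteq\Theta_\alpha$ for all
$\alpha\in E$, and take a thread in $E$. Put $h(i)=\Theta_{\gamma_{i+1}}$. Then
$x(\gamma_i)<h(i)$ for all $i<\sigma$, and $h\rest j=h_{\gamma_j}$ for limit $j$.
Apply \ref{b2}$(b)$ to $\LL x(\gamma_i):i<\sigma\RR$ and $h$. One of the pieces is
unbounded in $\sigma$; let it be $B$.
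\end{proof}

\begin{conclusion}\label{b4}
In \emph{\ref{b3}}, suppose also that $\Theta^\sigma=\Theta$, and let $X$ be a set
of size $\Theta$. \underline{Then} there are $\cP_\alpha\subseteq{}^{D_\alpha}X$,
each of size $<\Theta$, with the following property. For every $\eta:\lambda\to X$,
every club contains a thread such that $\eta\rest D_{\gamma_j}\in\cP_{\gamma_j}$
for a club of $j<\sigma$.
\end{conclusion}

\begin{proof}
Let $\LL t_\xi:\xi<\Theta\RR$ list the partial functions from $\lambda$ to $X$ of
size $<\sigma$. Let $\cP_\alpha$ consist of those unions
$\bigcup\{t_\xi:\xi\in\ran(g)\}$, for $g\in\cF_\alpha$, which belong to
${}^{D_\alpha}X$. Given $\eta$, apply \ref{b3} to a function $x$ with
$t_{x(\alpha)}=\eta\rest D_\alpha$ for all $\alpha$. If $j\in\acc(B)\cap\sigma$
then
\[
\eta\rest D_{\gamma_j}=\bigcup_{i\in B\cap j}\eta\rest D_{\gamma_i}
\in\cP_{\gamma_j}.\qedhere
\]
\end{proof}

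\begin{proof}[Proof of \ref{y6}]
The cardinal $\Theta=\lambda$ is regular, hence tame. Fix a large $\sigma>\kappa$,
a system $\bar D$ from \ref{a2}, and $\LL\cF_\alpha:\alpha<\lambda\RR$ from
\ref{b3}. For any $x:\lambda\to\lambda$ and any club, we may choose
$j\in\acc(B)\cap S^\sigma_\kappa$ in \ref{b3}$(b)$. Therefore
\begin{enumerate}
\item[$(*)$] for stationarily many $\delta\in S^\lambda_\kappa$, some member of
$\cF_\delta$ is the restriction of $x$ to a cofinal subset of $\delta$.
\end{enumerate}

1) For each $g\in\cF_\delta$ whose range is a cofinal subset of $\delta$, put into
$\cP_\delta$ one cofinal subset of $\ran(g)$ of order type $\kappa$. Given $A$, let
$x(\alpha)=\min(A\setminus\alpha)$. Every $\delta$ as in $(*)$ which is closed under
$x$ is as required.

2) Let $\LL A_\xi:\xi<\lambda\RR$ list the bounded subsets of $\lambda$, and put
\[
\cP_\delta=\Big\{\delta\cap\bigcup_{\xi\in\ran(g)}A_\xi:g\in\cF_\delta\Big\}.
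\]
Given $A$, choose $x$ with $A_{x(\alpha)}=A\cap\alpha$ for all $\alpha$. Then
$A\cap\delta\in\cP_\delta$ for every $\delta$ as in $(*)$.
\end{proof}

\section{The Black Box property}\label{S4}

In this section we assume \ref{y3}$(A)$ and write $\Theta=2^\mu$. Thus
$\lambda=\cf(\Theta)>\mu\ge\Lambda$ and $\Theta^\mu=\Theta$. Fix a regular
$\kappa<\Lambda$. Let $\sigma>\kappa$ be large enough for \ref{b3} and for
$\mu^{[\sigma]}=\mu$, and let $\bar D$ be a $(\lambda,\sigma)$-system.

\begin{definition}\label{c1}
1) Let $S$ be the set of $\delta<\lambda$ such that $D_\delta$ is a club of
$\delta$, $\otp(D_\delta)\in S^\sigma_\kappa$, and $D_\alpha=D_\delta\cap\alpha$ for
all $\alpha\in D_\delta$. For $\delta\in S$ write $j_\delta=\otp(D_\delta)$, and
choose a club $C_\delta\subseteq D_\delta$ of $\delta$ of order type $\kappa$.

\noindent 2) A \emph{partial $\theta$-coloring} is a sequence
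$\LL F_\delta:\delta\in S\RR$ of partial functions from ${}^{D_\delta}\Theta$ to
$\theta$ with the following property. For every thread and every
$\eta:\lambda\to\Theta$, the value $F_{\gamma_j}(\eta\rest D_{\gamma_j})$ is defined
for all $j\in S^\sigma_\kappa$ outside a nonstationary subset of $\sigma$.
\end{definition}

Along any thread, $\gamma_j\in S$ for all $j\in S^\sigma_\kappa$. So $S$ is
stationary, and $\bar C$ is a closed $(\lambda,\kappa)$-ladder system. Partial
colorings will be needed only for \ref{y4}$(b)$.

\begin{lemma}\label{c2}
Let $\theta<\Lambda$, and let $\LL F_\delta:\delta\in S\RR$ be a partial
$\theta$-coloring. \underline{Then} there is $\bar c\in{}^S\theta$ such that for
every $\eta:\lambda\to\Theta$, for stationarily many $\delta\in S$, the value
$F_\delta(\eta\rest D_\delta)$ is defined and equals $c_\delta$.
\end{lemma}

\begin{proof}
Let $d:\mu\times\Theta\to\theta$ be as in \ref{x4}. As $\mu^{[\sigma]}=\mu$, there is
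a set $I$ of at most $\mu$ partial functions from $\sigma$ to $\mu$ such that
\begin{enumerate}
\item[$(*)_1$] every partial function from $\sigma$ to $\mu$ is a union of fewer
than $\sigma$ members of $I$.
\end{enumerate}
Apply \ref{b4} with $X={}^I\Theta$. We regard each member of $\cP_\delta$ as a
sequence $\bar s=\LL s_p:p\in I\RR$ of functions $s_p:D_\delta\to\Theta$.

For $\delta\in S$ and $\bar s\in\cP_\delta$, let $K_\delta(\bar s)$ be the set of
$\xi<\Theta$ for which there is \emph{no} $p\in I$ such that
\[
j_\delta\in\dom(p),\qquad F_\delta(s_p)\text{ is defined},\qquad
F_\delta(s_p)=d(p(j_\delta),\xi).
\]
Since $|\cP_\delta|\cdot\mu<\Theta$, we can choose $\xi_\delta<\Theta$ such that
\begin{enumerate}
\item[$(*)_2$] if $\bar s\in\cP_\delta$ and $|K_\delta(\bar s)|\le\mu$, then
$\xi_\delta\notin K_\delta(\bar s)$.
\end{enumerate}
For $p\in I$ define $\bar c^{\,p}\in{}^S\theta$ by
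$c^p_\delta=d(p(j_\delta),\xi_\delta)$ if $j_\delta\in\dom(p)$, and $c^p_\delta=0$
otherwise. We show that some $\bar c^{\,p}$ is as required.

If not, choose for each $p\in I$ a function $\eta_p:\lambda\to\Theta$ and a club
$E_p$ such that no $\delta\in S\cap E_p$ satisfies
$F_\delta(\eta_p\rest D_\delta)=c^p_\delta$. As $|I|<\lambda$, the set
$\bigcap_pE_p$ is a club. By \ref{b4} it contains a thread for which, on some club
$C\subseteq\sigma$,
\[
\bar s^{\,j}:=\LL\eta_p\rest D_{\gamma_j}:p\in I\RR\in\cP_{\gamma_j}
\qquad(j\in C).
\]
For $j\in T:=C\cap S^\sigma_\kappa$, put $K_j=K_{\gamma_j}(\bar s^{\,j})$. Then
\begin{enumerate}
\item[$(*)_3$] $|K_j|>\mu$ for all $j\in T$.
\end{enumerate}
[Why? As $\gamma_j$ lies in every $E_p$, we have $\xi_{\gamma_j}\in K_j$. Now use
$(*)_2$.]

So for $j\in T$ we can choose $\eps_j<\mu$ with $d[\{\eps_j\}\times K_j]=\theta$.
By $(*)_1$, the function $\LL\eps_j:j\in T\RR$ has a restriction $p\in I$ whose
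domain is stationary in $\sigma$. By \ref{c1}(2), applied to $\eta_p$, there is
$j\in\dom(p)$ for which $F_{\gamma_j}(\eta_p\rest D_{\gamma_j})$ is defined. This
value equals $d(\eps_j,\xi)=d(p(j),\xi)$ for some $\xi\in K_j$, contrary to the
definition of $K_j$.
\end{proof}

\begin{proof}[Proof of \ref{y3}]
Take $\bar C$ from \ref{c1}(1); it does not depend on $\theta$. Given
$F_\delta:{}^{C_\delta}\Theta\to\theta$, apply \ref{c2} to the everywhere defined
functions $s\mapsto F_\delta(s\rest C_\delta)$.
\end{proof}

\begin{claim}\label{c3}
Clauses $(a)$ and $(b)$ of \emph{\ref{y4}} hold for $\lambda_*=\lambda$.
\end{claim}

\begin{proof}
We may assume that $\sigma>\theta$. For $\delta\in S$, let
$\varpi_\delta:j_\delta\to D_\delta$ be the increasing enumeration. We shall use
\ref{c2} with sets of at most $2^\sigma<\Lambda$ colors.

\smallskip\noindent\textbf{Clause $(a)$.}
Let $\LL t_\xi:\xi<\Theta\RR$ list the functions $[u]^{<\omega}\to\theta$, for
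$u\in[\lambda]^{<\sigma}$. For $s:D_\delta\to\Theta$, form
$t=\bigcup_{\alpha\in D_\delta}t_{s(\alpha)}$. If $t$ is a function with domain
$[D_\delta]^{<\omega}$, let $F_\delta(s)$ be its copy on $[j_\delta]^{<\omega}$
under $\varpi_\delta$. Otherwise let $F_\delta(s)$ be a default color.

Let $\bar c$ be given by \ref{c2}. When $c_\delta$ is a function from
$[j_\delta]^{<\omega}$ to $\theta$, copy it back to $D_\delta$ and restrict it to
$[C_\delta]^{<\omega}$; this is $f_\delta$. Choose the other $f_\delta$
arbitrarily.

Given $f$, choose $\eta$ with $t_{\eta(\alpha)}=f\rest[D_\alpha]^{<\omega}$ for all
$\alpha$. For $\delta\in S$ and $s=\eta\rest D_\delta$, the definition of $S$ gives
$t=f\rest[D_\delta]^{<\omega}$. So $F_\delta(\eta\rest D_\delta)=c_\delta$ implies
$f_\delta\subseteq f$.

For the last sentence of $(a)$, consider singletons only. We obtain functions
$f'_\delta:C_\delta\to\theta$ which guess every function from $\lambda$ to $\theta$.
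For any colorings $F'_\delta:{}^{C_\delta}\theta\to\theta$, the values
$F'_\delta(f'_\delta)$ then witness $\BB(\bar C,\theta,\theta)$.

\smallskip\noindent\textbf{Clause $(b)$.}
Given $s:D_\delta\to\Theta$, let $s'$ result from replacing all values $\ge\theta$
by $0$. Let $F_\delta(s)$ be a pair $(u,\eps)$ such that $u$ is a cofinal subset of
$j_\delta$ of order type $\kappa$ and $s'$ has constant value $\eps$ on
$\varpi_\delta[u]$. If there is no such pair, $F_\delta(s)$ is undefined.

This is a partial coloring. Indeed, given $\eta$ and a thread, the function
$j\mapsto\eta'(\gamma_j)$ is constant on an unbounded $B\subseteq\sigma$, because
$\theta<\sigma$. Then $F_{\gamma_j}(\eta\rest D_{\gamma_j})$ is defined for all
$j\in\acc(B)\cap S^\sigma_\kappa$.

Take $\bar c$ from \ref{c2}. When $c_\delta=(u,\eps)$, with $u$ cofinal in
$j_\delta$ of order type $\kappa$, put $L_\delta=\varpi_\delta[u]$ and
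$\eps_\delta=\eps$. Otherwise put $L_\delta=C_\delta$ and $\eps_\delta=0$. The
conclusion of \ref{c2} for $\eta=f$ is what is required.
\end{proof}

\section{Larger cardinals}\label{S5}

\begin{claim}\label{e1}
Let $\kappa<\lambda$ and $\lambda_*>\lambda^+$ be regular. If clause $(a)$ or $(b)$
of \emph{\ref{y4}} holds at $\lambda$ for $(\kappa,\theta)$, \underline{then} the
same clause holds at $\lambda_*$.
\end{claim}

\begin{proof}
Let $\LL C_j:j\in S\RR$ and $\LL f_j:j\in S\RR$ witness $(a)$ at $\lambda$. By
\ref{a2} there is a $(\lambda_*,\lambda)$-system $\bar D^*$. Let $S^*$ be the set of
$\delta<\lambda_*$ such that $D^*_\delta$ is a club of $\delta$ whose order type
$j$ is in $S$. For $\delta\in S^*$, let $C^*_\delta$ and $f^*_\delta$ be the copies
of $C_j$ and $f_j$ under the increasing enumeration of $D^*_\delta$. This
enumeration is continuous, so $C^*_\delta$ is a club of $\delta$.

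Given $f:[\lambda_*]^{<\omega}\to\theta$ and a club $E\subseteq\lambda_*$, take a
thread $\LL\gamma_j:j<\lambda\RR$ of $\bar D^*$ in $E$. For some $j\in S$, the
function $w\mapsto f(\{\gamma_i:i\in w\})$ extends $f_j$. Then
$\gamma_j\in S^*\cap E$ and $f^*_{\gamma_j}\subseteq f$.

For $(b)$, copy $L_j$ in the same way, keep the color $\eps_j$, and apply the
hypothesis to $i\mapsto f(\gamma_i)$.
\end{proof}

\begin{proof}[Proof of \ref{y4}]
Combine \ref{c3} and \ref{e1}.
\end{proof}

\begin{proof}[Proof of \ref{y5}]
Take $\LL L_\delta,\eps_\delta:\delta\in S\RR$ from \ref{y4}$(b)$, with
$\kappa=\theta=\aleph_0$. The space of $\bar L$ is
$(\lambda_*\times\{0\})\cup(S\times\{1\})$. The points $(\alpha,0)$ are isolated,
and a basic neighborhood of $(\delta,1)$ consists of this point and a tail of
$L_\delta\times\{0\}$.

The sets $K_n=\{(\delta,1):\eps_\delta\ge n\}$ are closed and decreasing, with empty
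intersection. If the space were countably metacompact, there would be open sets
$U_n\supseteq K_n$ with empty intersection. Let $f(\alpha)$ be the least $n$ with
$(\alpha,0)\notin U_n$. Choose $\delta$ such that $f$ has constant value
$n=\eps_\delta$ on $L_\delta$. Then $U_n$ contains $(\delta,1)$ but no point of
$L_\delta\times\{0\}$, a contradiction.
\end{proof}

\begin{remark}\label{e3}
1) In \ref{y3} the set $S$ cannot be given in advance. By \cite{Sh:667}, it is
consistent with GCH that, for a singular $\mu$, some stationary
$S\subseteq S^{\mu^+}_{\cf(\mu)}$ carries a ladder system with uniformization. The
weak diamond then fails on $S$. But $\BB(\bar C,2^\mu,2)$, for any ladder system
$\bar C$ on $S$, would imply it: let $\eta(\alpha)$ code $f\rest\alpha$.

\noindent 2) Claim \ref{e1} uses no cardinal arithmetic. So it also transfers the
ladder guessing obtained in \cite{Sh:775} for large $\kappa$ to strongly
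inaccessible cardinals, which are excluded in Theorem 0.1 there.
\end{remark}

\begin{question}
Is tameness needed in \ref{y3}? Our proof requires it only when $2^\mu$ is singular,
in order to keep the sets $\cF(h)$ of \ref{b2} smaller than $2^\mu$.
\end{question}

\end{document}
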